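\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hyperfootnotes=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\cD{\mathcal D}
\def\cH{\mathcal H}
\def\cI{\mathcal I}
\def\cL{\mathcal L}
\def\cO{\mathcal O}
\def\cP{\mathcal P}
\def\cR{\mathcal R}
\def\cS{\mathcal S}
\def\cT{\mathcal T}
\def\cU{\mathcal U}
\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\cZ{\mathcal Z}
\def\PG{{\rm PG}}
\def\F{{\mathbb F}}

\begin{document}

\title{A short proof of the good set theorem\\ for line-parallelisms of $\PG(3,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}%
\footnotetext{\emph{Mathematics Subject Classification (2020):} Primary 51E23; Secondary 05B25}}

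\begin{abstract}
Pavese and Santonastaso described a class $\cT$ of parallelisms of $\PG(3,q)$, each made of one Desarguesian spread and $q^2+q$ Hall spreads, in terms of {\em good sets} of $q+1$ Baer subpencils of $\PG(3,q^2)$. We give a short proof of their theorem. The lines outside the Desarguesian spread fall into two families of $q+1$ classes, and one linear equation shows that the Hall spreads arising from a subpencil partition the union of two classes, one from each family. A set of subpencils is good precisely when no class is used twice. The same argument gives the exact size of $\cT$ and shows that $\cT$ contains $(q^2/2e)^q\,q^{O(1)}$ inequivalent parallelisms, which corrects the earlier count.
\end{abstract}

\section{Introduction}

A {\em spread} of $\PG(3,q)$ is a partition of its points into lines, and a {\em parallelism} is a partition of its lines into $q^2+q+1$ spreads. The $q+1$ lines meeting three given mutually skew lines form a {\em regulus} $\cR$, and the $q+1$ lines meeting all members of $\cR$ form the {\em opposite regulus} $\cR^o$, which covers the same points. If $\cR$ lies in a Desarguesian spread $\cS$, then $(\cS\setminus\cR)\cup\cR^o$ is again a spread, called a {\em Hall spread}.

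The existence of parallelisms of $\PG(3,q)$ for all $q$ is due to Denniston \cite{Denniston} and Beutelspacher \cite{Beutelspacher}. Parallelisms with one Desarguesian spread and $q^2+q$ Hall spreads were later built from groups of central collineations by Johnson and by Johnson and Pomareda, see \cite{JP, Johnson}, and by switching techniques by Diaz, Johnson and Montinaro \cite{DJM1}; see \cite{DJM2} for infinite fields. Pavese and Santonastaso \cite{PS} studied the class $\cT$ of those parallelisms of this kind in which the switched reguli are the reguli of the Desarguesian spread $\cD$ through a line $r$, and which admit the elation group $E$ of order $q^2$ with axis $r$. To a set $\cP$ of $q+1$ suitable Baer subpencils of $\PG(3,q^2)$ they attach a set of spreads $\Pi_\cP$. Their main result \cite[Theorem 3.4]{PS} says that $\Pi_\cP$ is a parallelism exactly when $\cP$ satisfies two algebraic conditions, in which case $\cP$ is called {\em good}. They deduce that every member of $\cT$ has this form \cite[Theorem 3.6]{PS}.

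\subsection{Our contribution}

The proof in \cite{PS}, which is the only one we know of, compares the Hall spreads two at a time. The first condition is obtained on the Klein quadric \cite[Proposition 3.1]{PS}. The second comes from a study of intersections of Baer subplanes \cite[Propositions 2.9--2.11 and 3.2]{PS}.

We look instead at a single subpencil and determine which lines its $q$ Hall spreads cover (Proposition~\ref{key}). The answer depends only on two elements of norm one in $\F_{q^2}$, and the two conditions say that neither element is repeated as the subpencil varies in $\cP$. This gives the main theorem (Theorem~\ref{main}) and then the characterization of $\cT$ (Theorem~\ref{char}). Neither the Klein correspondence nor any theorem on intersections of subgeometries is needed, the parity of $q$ plays no role, and no result of \cite{PS} is used. In Section~\ref{iso} we count the members of $\cT$ and estimate the number of equivalence classes. Some of the corresponding statements in \cite{PS} are incorrect as printed; see Section~\ref{comments}.

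The subpencils, the notion of a good set and the statements of Theorems~\ref{main} and~\ref{char} are from \cite{PS}, as is the plan of bounding equivalence classes by the stabilizer of $\cD$ and $r$. Writing the lines skew to $r$ as graphs of linear maps, so that reguli through $r$ become affine lines, is classical; see for instance \cite{BH}. The idea of treating an $E$-orbit of spreads as a unit, which may be exchanged for another orbit covering the same lines, underlies the switching constructions of \cite{DJM1, DJM2}. What we add is the direct computation of the lines covered by a subpencil, and its consequences.

\section{Preliminary results}

Throughout, $q=p^h\ge3$ with $p$ prime. We write $F=\F_{q^2}$, $\bar x=x^q$, $N(x)=x\bar x$ and $\cU=\{u\in F\mid N(u)=1\}$. The group $\cU$ is cyclic of order $q+1$, and $x\mapsto\bar x/x$ maps $F^*$ onto $\cU$ with kernel $\F_q^*$.

For $\alpha\in F^*$, let $\Sigma_\alpha$ be the Baer subgeometry of $\PG(3,q^2)$ formed by the points $(x,y,\alpha\bar x,\alpha\bar y)$. Multiplying the coordinates by $\lambda\in F^*$ replaces $\alpha$ with $\alpha\lambda/\bar\lambda$, so $\Sigma_\alpha$ depends only on $N(\alpha)$. Our model of $\PG(3,q)$ is $\Sigma=\Sigma_1$, the set of fixed points of
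\[
\tau\colon (X_1,X_2,X_3,X_4)\mapsto(\bar X_3,\bar X_4,\bar X_1,\bar X_2).
\]
The {\em extension} of a line of $\Sigma$ is the line of $\PG(3,q^2)$ containing it.

We use the standard description of Desarguesian spreads, see \cite{Bruck} and \cite[Chapter 17]{Hirschfeld}. If $\ell$ is a line of $\PG(3,q^2)$ disjoint from $\Sigma$, then the lines of $\Sigma$ whose extensions meet $\ell$ form a Desarguesian spread $\cS_\ell$. Every Desarguesian spread arises in this way from exactly two lines, $\ell$ and $\ell^\tau$. Such a spread is regular: its lines meeting a given line of $\Sigma$ outside the spread form a regulus.

\subsection{The lines of \texorpdfstring{$\Sigma$}{Sigma}}

We abbreviate the point $(x,y,\bar x,\bar y)$ of $\Sigma$ to $(x,y)$; this pair is determined up to a factor in $\F_q^*$. Let $r$ be the line $y=0$ of $\Sigma$, whose extension is $X_2=X_4=0$. A line of $\Sigma$ skew to $r$ is the graph of an $\F_q$-linear map $y\mapsto x$. Hence it equals
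\[
L(a,b)=\{(ay+b\bar y,\,y)\mid y\in F^*\}
\]
for unique $a,b\in F$, and its extension is
\begin{equation}\label{ext}
X_1=aX_2+bX_4,\qquad X_3=\bar bX_2+\bar aX_4.
\end{equation}
The lines $X_3=X_4=0$ and $X_1=X_2=0$ both give the Desarguesian spread
\[
\cD=\{r\}\cup\{L(a,0)\mid a\in F\}.
\]
In \cite{PS}, $\Sigma$, $\cD$ and the extension of $r$ are called $\Sigma_\eta$, $\cD_\eta$ and $r_{U_1}$.

\begin{lemma}\label{reguli}
The reguli of $\cD$ through $r$ are the sets
\[
\cR(C)=\{r\}\cup\{L(a,0)\mid a\in C\},\qquad C=a_0+\F_q d,\quad a_0\in F,\ d\in F^*.
\]
Their opposite reguli partition the set of lines of $\Sigma$ meeting $r$ in one point.
\end{lemma}
\begin{proof}
A line $m$ meeting $r$ in one point lies in the opposite of exactly one regulus of $\cD$, namely the set of lines of $\cD$ that meet $m$. This regulus contains $r$, and every regulus of $\cD$ through $r$ arises from such an $m$. The lines $m$ are those spanned by two points $(dy,0)$ and $(a_0y,y)$, where $a_0\in F$ and $d,y\in F^*$. The points of $m$ off $r$ are then $(ay,y)\in L(a,0)$, with $a\in a_0+\F_qd$.
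\end{proof}

For $s,t\in\cU$, define
\begin{align*}
\cX_s&=\text{the union of the reguli }\cR(a_0+\F_qd)^o\text{ with }\bar d/d=s,\\
\cY_t&=\{L(a,b)\mid a\in F,\ b\in F^*,\ \bar b/b=-t\}.
\end{align*}
The $\cX_s$ partition the lines meeting $r$ in one point, and the $\cY_t$ partition the lines skew to $r$ and not in $\cD$. Thus
\begin{equation}\label{partition}
\text{the $2(q+1)$ nonempty sets $\cX_s$, $\cY_t$ partition the lines of $\Sigma$ not in $\cD$.}
\end{equation}

\subsection{The Baer subpencils}

Call $(\mu,\nu)\in F^2$ {\em admissible} if $N(\mu)=N(\nu)\notin\{0,1\}$. For such a pair, consider the point $P_\mu=(1,0,\mu,0)$ and the plane $\pi_\nu\colon X_4=\nu X_2$. The Baer subplane $\pi_\nu\cap\Sigma_\nu$ contains $P_\mu$, since $\Sigma_\nu=\Sigma_\mu$. Its points off the extension of $r$ are
\[
Q_z=(z,1,\nu\bar z,\nu),\qquad z\in F.
\]
Let $\cL(\mu,\nu)$ be the set of lines $\langle P_\mu,Q_z\rangle$, $z\in F$. This is the Baer subpencil denoted by $p(P_\mu,\pi_\nu)$ in \cite{PS}, with the extension of $r$ removed.

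Put $f(z)=\nu\bar z-\mu z$ and $W=f(F)$. For $c=f(z)$, the line $\langle P_\mu,Q_z\rangle$ is
\[
\ell_c\colon\quad X_4=\nu X_2,\qquad X_3=\mu X_1+cX_2,
\]
so that $\cL(\mu,\nu)=\{\ell_c\mid c\in W\}$. The map $f$ is $\F_q$-linear with kernel $\F_qd$, where $\bar d/d=\mu/\nu$. Hence $|W|=q$. Moreover
\begin{equation}\label{W}
W=\{w\in F\mid \bar\nu w+\mu\bar w=0\},
\end{equation}
because this equation has at most $q$ roots and $\bar\nu f(z)+\mu\overline{f(z)}=(N(\nu)-N(\mu))\bar z=0$.

\begin{lemma}\label{spread}
For $c\in W$, the line $\ell_c$ is disjoint from $\Sigma$, and
\begin{equation}\label{S}
\cS_{\ell_c}=\{r\}\cup\{L(a,b)\mid f(a)+\bar b-\mu\nu b=c\}.
\end{equation}
In particular, $\cS_{\ell_c}\cap\cD$ is the regulus $\cR(f^{-1}(c))$.
\end{lemma}
\begin{proof}
Suppose that $(x,y,\bar x,\bar y)$ satisfies the equations of $\ell_c$. Since $N(\mu)=N(\nu)\ne1$, the first equation $\bar y=\nu y$ gives $y=0$, and then $\bar x=\mu x$ gives $x=0$. So $\ell_c\cap\Sigma=\emptyset$.

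As $P_\mu$ lies on the extension of $r$, the spread $\cS_{\ell_c}$ contains $r$, and its other members have the form $L(a,b)$. The remaining points of $\ell_c$ are $(x,1,\mu x+c,\nu)$, $x\in F$. Such a point satisfies \eqref{ext} if and only if $x=a+b\nu$ and $\mu x+c=\bar b+\bar a\nu$. Eliminating $x$ gives \eqref{S}. For the last assertion, put $b=0$.
\end{proof}

For $\ell\in\cL(\mu,\nu)$ we may therefore define the regulus $\cR_\ell=\cS_\ell\cap\cD$ and the Hall spread $\cH_\ell=(\cS_\ell\setminus\cR_\ell)\cup\cR_\ell^o$. Set
\[
\cO(\mu,\nu)=\{\cH_\ell\mid\ell\in\cL(\mu,\nu)\}.
\]

\section{Parallelisms from good sets}

The {\em type} of an admissible pair $(\mu,\nu)$ is $(\mu/\nu,\ \mu/\bar\nu)\in\cU\times\cU$.

\begin{prop}\label{key}
If $(\mu,\nu)$ has type $(s,t)$, then the $q$ spreads $\cH_\ell$, $\ell\in\cL(\mu,\nu)$, partition $\cX_s\cup\cY_t$.
\end{prop}
\begin{proof}
As $c$ runs through $W$, the set $f^{-1}(c)$ runs through the cosets of $\F_qd$, where $\bar d/d=s$. By Lemmas~\ref{reguli} and~\ref{spread}, the reguli $\cR_{\ell_c}^o$ partition $\cX_s$.

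The sets $\cS_{\ell_c}\setminus\cR_{\ell_c}$, $c\in W$, consist of lines $L(a,b)$ with $b\ne0$. By \eqref{S}, such a line lies in at most one of them. Since $f(a)\in W$, it lies in one of them if and only if $w=\bar b-\mu\nu b$ belongs to $W$. Now
\[
\bar\nu w+\mu\bar w=\bar\nu\bar b-N(\nu)\mu b+\mu b-N(\mu)\bar\nu\bar b=(1-N(\nu))(\bar\nu\bar b+\mu b).
\]
By \eqref{W}, $w\in W$ if and only if $\bar b/b=-\mu/\bar\nu=-t$, that is, $L(a,b)\in\cY_t$.
\end{proof}

Fix $\cI\subset F^*$ such that $N$ maps $\cI$ bijectively onto a system of representatives of the sets $\{k,k^{-1}\}$, $k\in\F_q\setminus\{0,1\}$. The set $\cI$ of \cite{PS} is one such choice. Let
\[
\cZ=\{(\alpha u,\alpha v)\mid\alpha\in\cI,\ u,v\in\cU\},
\]
the set of admissible pairs with norm in $N(\cI)$. We write $(\mu,\nu)$ for the point-plane pair $(P_\mu,\pi_\nu)$ of \cite{PS}.

\begin{defin}[{\cite[Definition 3.3]{PS}}]\label{good}
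A subset $\cP=\{(\alpha_iu_i,\alpha_iv_i)\mid 1\le i\le q+1\}$ of $\cZ$ of size $q+1$ is {\em good} if, whenever $i\ne j$,
\[
u_iv_j-v_iu_j\ne0\qquad\text{and}\qquad \alpha_iu_i(\alpha_jv_j)^q-(\alpha_iv_i)^q\alpha_ju_j\ne0.
\]
\end{defin}

\begin{theorem}[{\cite[Theorem 3.4]{PS}}]\label{main}
Let $\cP$ be a subset of $\cZ$ of size $q+1$. Then
\[
\Pi_\cP=\{\cD\}\cup\bigcup_{(\mu,\nu)\in\cP}\cO(\mu,\nu)
\]
is a parallelism of $\Sigma$ if and only if $\cP$ is good.
\end{theorem}
\begin{proof}
The $i$-th pair of $\cP$ has type $(s_i,t_i)=\bigl(u_i/v_i,\ \alpha_iu_i/(\alpha_iv_i)^q\bigr)$. The conditions of Definition~\ref{good} read $s_i\ne s_j$ and $t_i\ne t_j$. Since $|\cU|=q+1$, the set $\cP$ is good if and only if each of the lists $(s_i)$ and $(t_i)$ contains every element of $\cU$ exactly once. If so, then by \eqref{partition} and Proposition~\ref{key} every line of $\Sigma$ lies in exactly one member of $\Pi_\cP$. If not, one of the lists omits an element of $\cU$, and the lines of the corresponding class $\cX_s$ or $\cY_t$ lie in no member of $\Pi_\cP$.
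\end{proof}

\subsection{The characterization of \texorpdfstring{$\cT$}{T}}

Let $E$ be the group of the $q^2$ projectivities
\[
(X_1,X_2,X_3,X_4)\mapsto(X_1+\beta X_2,\ X_2,\ X_3+\bar\beta X_4,\ X_4),\qquad\beta\in F.
\]
It preserves $\Sigma$, $\cD$ and $r$. Let $\cT$ be the set of $E$-invariant parallelisms of $\Sigma$ that contain $\cD$ and whose other members have the form $(\cS\setminus\cR)\cup\cR^o$, where $\cS$ is a Desarguesian spread and $\cR\subset\cS\cap\cD$ is a regulus through $r$.

The projectivity above fixes $P_\mu$ and sends $Q_z$ to $Q_{z+\beta}$. Hence $\cL(\mu,\nu)$ is an $E$-orbit, and so is $\cO(\mu,\nu)$. Applying $\tau$ to $P_\mu$ and $Q_z$, we also find that
\begin{equation}\label{conj}
\cL(\mu,\nu)^\tau=\cL(1/\bar\mu,1/\bar\nu),\qquad\text{whence}\qquad\cO(\mu,\nu)=\cO(1/\bar\mu,1/\bar\nu).
\end{equation}
These two pairs have inverse norms, so at least one of them lies in $\cZ$.

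\begin{theorem}[{\cite[Proposition 3.5 and Theorem 3.6]{PS}}]\label{char}
$\cT=\{\Pi_\cP\mid\cP\text{ is good}\}$.
\end{theorem}
\begin{proof}
If $\cP$ is good, the parallelism $\Pi_\cP$ is a union of $E$-orbits, and so it lies in $\cT$.

Conversely, let $\Pi\in\cT$ and let $\cH=(\cS_\ell\setminus\cR)\cup\cR^o$ be a member of $\Pi$ other than $\cD$, with $\cR=\cR(a+\F_qd)$. The line $\ell$ meets the extension of $r$ in a point $P$, and that of $L(a,0)$ in a point $Q=(ax_2,x_2,\bar ax_4,x_4)$. It meets the extension of $L(a+d,0)$ in a point $Q+\lambda P$. This point has the same second and fourth coordinates as $Q$, so \eqref{ext} gives
\[
\lambda P=(dx_2,0,\bar dx_4,0).
\]
If $x_2x_4=0$, then $\ell$ is $X_1=X_2=0$ or $X_3=X_4=0$, and $\cS_\ell=\cD$. This is impossible since $\cH\cap\cD=\emptyset$. So we may take $x_2=1$ and $x_4=\nu\ne0$. Then $Q=(a,1,\nu\bar a,\nu)\in\Sigma_\nu$ and $P=P_\mu$, where $\mu=\nu\bar d/d$. As $Q\notin\Sigma$, we have $N(\nu)\ne1$. Thus $(\mu,\nu)$ is admissible, $\ell\in\cL(\mu,\nu)$, $\cR=\cR_\ell$ and $\cH=\cH_\ell$.

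The $q^2+q$ Hall spreads of $\Pi$ therefore split into $q+1$ orbits $\cO(\mu,\nu)$, and by \eqref{conj} each pair can be taken in $\cZ$. Hence $\Pi=\Pi_\cP$ for a subset $\cP$ of $\cZ$ of size $q+1$, which is good by Theorem~\ref{main}.
\end{proof}

\section{The isomorphism problem}\label{iso}

Two parallelisms are {\em equivalent} if some collineation of $\Sigma$ carries one to the other. We first count the members of $\cT$, and then bound how many of them can be equivalent to a given one.

\subsection{The number of parallelisms in \texorpdfstring{$\cT$}{T}}

For $q$ odd, put $n=(q+1)/2$ and
\[
\Phi(x,y)=(n!)^2\sum_{k=0}^{n}\binom nk^2x^{2k}y^{2(n-k)}.
\]

\begin{theorem}\label{count}
If $q$ is even, then $|\cT|=\left(\frac{q-2}{2}\right)^{q+1}(q+1)!$. If $q$ is odd, then $|\cT|=\Phi\left(\frac{q-3}{2},\frac{q-1}{2}\right)$.
\end{theorem}
\begin{proof}
The lines of $\cH_\ell$ meeting $r$ form $\cR_\ell^o$. So $\cH_\ell$ determines $\cS_\ell$, and hence $\{\ell,\ell^\tau\}$; in turn $\ell$ determines $(\mu,\nu)$. It follows that each orbit $\cO(\mu,\nu)$ comes from just the two admissible pairs in \eqref{conj}. These are distinct and have the same type.

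The admissible pairs of type $(s,t)$ are the pairs $(s\nu,\nu)$ with $\bar\nu/\nu=s/t$ and $\nu\notin\cU$. The equation has $q-1$ solutions in $F^*$, and on $\cU$ it reads $\nu^2=t/s$. So the number of orbits of type $(s,t)$ is
\[
M(s,t)=\tfrac12\left(q-1-\left|\{\nu\in\cU\mid\nu^2=t/s\}\right|\right).
\]
By Theorem~\ref{char} and the proof of Theorem~\ref{main}, a member of $\cT$ amounts to a permutation $\rho$ of $\cU$ together with one orbit of type $(s,\rho(s))$ for each $s\in\cU$. Therefore
\begin{equation}\label{perm}
|\cT|=\sum_{\rho}\ \prod_{s\in\cU}M(s,\rho(s)).
\end{equation}
If $q$ is even, then $|\cU|$ is odd and $M(s,t)=(q-2)/2$ for all $s,t$. If $q$ is odd, then $M(s,t)$ is $(q-3)/2$ when $t/s$ is a square in $\cU$, and $(q-1)/2$ otherwise. Exactly $\binom nk^2(n!)^2$ permutations $\rho$ send precisely $k$ of the $n$ squares to squares. Each of them also sends precisely $k$ non-squares to non-squares, so $\rho(s)/s$ is a square for $2k$ values of $s$.
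\end{proof}

\begin{remark}\label{goodcount}
The good sets are counted by the sum in \eqref{perm}, with $M(s,t)$ replaced by the number of pairs in $\cZ$ of type $(s,t)$. For $q$ even each orbit comes from one pair of $\cZ$, so there are $|\cT|$ good sets. For $q$ odd, the norms of the solutions of $\bar\nu/\nu=s/t$ run twice through a coset of the squares in $\F_q^*$, and this coset contains $1$ exactly when $t/s$ is a square in $\cU$. So there are $\Phi(2i_1,2i_2)$ good sets, where $i_1$ and $i_2$ are the numbers of squares and non-squares of $\F_q$ in $N(\cI)$.
\end{remark}

\subsection{Equivalent parallelisms}

We need two more standard facts. A Hall spread is not Desarguesian when $q\ge3$, see \cite[Chapter 17]{Hirschfeld}. The stabilizer of $\cD$ in the collineation group of $\Sigma$ is ${\rm \Gamma L}(2,q^2)/\F_q^*$, acting naturally on the pairs $(x,y)$, see \cite{Dye, VdV}. Its subgroup $\Gamma_r$ fixing $r$ is thus induced by the maps
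\begin{equation}\label{group}
(x,y)\mapsto(\gamma x^\sigma+\beta y^\sigma,\ \delta y^\sigma),\qquad\beta\in F,\quad\gamma,\delta\in F^*,\quad\sigma\in{\rm Aut}(F),
\end{equation}
and has order $2hq^2(q-1)(q+1)^2$.

\begin{theorem}\label{classes}
The number $\kappa$ of equivalence classes of parallelisms in $\cT$ satisfies
\[
\frac{|\cT|}{2h(q+1)^2}\le\kappa\le|\cT|.
\]
In particular, $\kappa$ and $|\cT|$ are both of the form $\left(\frac{q^2}{2e}\right)^q q^{O(1)}$ as $q\to\infty$.
\end{theorem}
\begin{proof}
Let $\Pi\in\cT$. We claim that a regulus $\cR$ of $\cD$ contains $r$ if and only if $\cR^o$ lies in a member of $\Pi$. If $r\in\cR$, take a line of $\cR^o$ and the spread $\cH_\ell\in\Pi$ containing it; then $\cR=\cR_\ell$ by Lemma~\ref{reguli}. If $r\notin\cR$, a line of $\cR^o$ has the form $L(a,b)$ with $b\ne0$. For $\lambda\in F^*$, the map $(x,y)\mapsto(\lambda x,\lambda y)$ fixes every line of $\cD$, hence preserves $\cR^o$, and it sends $L(a,b)$ to $L(a,b\lambda/\bar\lambda)$. So $L(a,bu)\in\cR^o$ for all $u\in\cU$. Taking $u\ne\pm1$, we see that $\cR^o$ meets two of the classes $\cY_t$. No member of $\Pi$ does so, by Proposition~\ref{key}, and the claim follows.

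A collineation mapping one member of $\cT$ to another fixes $\cD$, their only Desarguesian spread. By the claim it also fixes $r$, so it lies in $\Gamma_r$. The maps $(x,y)\mapsto(\gamma x+\beta y,y)$ with $\gamma\in\F_q^*$, $\beta\in F$ form a subgroup of index $2h(q+1)^2$ in $\Gamma_r$. Extended linearly to $\PG(3,q^2)$, they fix $P_\mu$ and send $Q_z$ to $Q_{\gamma z+\beta}$, so they fix every member of $\cT$. Hence an equivalence class contains at most $2h(q+1)^2$ members of $\cT$.

Finally, \eqref{perm} gives
\[
\left(\frac{q-3}{2}\right)^{q+1}(q+1)!\le|\cT|\le\left(\frac{q-1}{2}\right)^{q+1}(q+1)!,
\]
and the last assertion follows from Stirling's formula.
\end{proof}

\subsection{Further comments}\label{comments}

In the introduction of \cite{PS}, $E$ is any elementary abelian group of order $q^2$ fixing $\cD$ and $r$, while the theorems there concern the group used above. No generality is lost. Indeed, $E$ is the normal Sylow $p$-subgroup of the group of maps \eqref{group} with $\sigma=1$. If $E'\ne E$ were another such group, its image in the cyclic group ${\rm Aut}(F)$ would have order $p$, so $|E\cap E'|=q^2/p$. An element of $E'\setminus E$ acts on $E$ by conjugation as $\beta\mapsto\gamma\delta^{-1}\beta^\sigma$ with $\sigma$ of order $p$, and so it centralizes at most $q^{2/p}$ elements of $E$. Thus $q^2/p\le q^{2/p}$, which forces $q=2$.

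We close by comparing our counts with those in \cite[Section 4]{PS}. For $q$ even, Theorem~\ref{count} agrees with the value $|\cI|^{q+1}(q+1)!$ found there, since $|\cI|=(q-2)/2$. The lower bound of Theorem~\ref{classes} is larger than the one printed in \cite[Theorem 4.11]{PS} by the factor
\[
q^2(q-1)\left(\frac{q-2}{q-1}\right)^{q+1}\ge48\left(\frac23\right)^5>1.
\]

For $q$ odd, Remark~\ref{goodcount} disagrees with \cite[Proposition 4.6]{PS}. For instance, when $q=3$ that formula gives no good sets, although \cite[Example 4.14]{PS} exhibits some. The correct number is $\Phi(0,2)=64$, and these good sets give $\Phi(0,1)=4$ parallelisms.

The lower bounds for odd $q$ in \cite[Theorem 4.11]{PS} have the form $(q^2/4)^q q^{O(1)}$. Since $4<2e$, they exceed $|\cT|$ for large $q$. They rest on the inequality $\prod_{i=0}^{(q-1)/2}(q+1-2i)^2>(q^2-1)^{(q+1)/2}$, which is false: for $q=5$ its two sides are $2304$ and $13824$. The growth rates $q^{q-1}q!$ and $q^{2q-3}$ in the abstract of \cite{PS} also exceed $|\cT|$ by exponential factors. These estimates therefore cannot hold as stated, and Theorem~\ref{classes} takes their place. The main theorem of \cite{PS} and the characterization of $\cT$ are unaffected.

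\end{document}
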